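# Stationary entanglement between a movable mirror and an atomic ensemble at arbitrary temperature in a coupled optomechanical system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stationary entanglement between a movable mirror and an atomic ensemble in two coupled cavities has been reported to survive up to 32 K, and later up to 170 K. We prove that, in the same linearized model and with the mirror and all decay rates held fixed, the critical temperature can be made arbitrarily high. Changing only the detunings and the intercavity coupling of the 32 K scheme raises it above 390 K, although the entanglement certified there is minute. With a strong drive, the logarithmic negativity exceeds 0.4 at any prescribed temperature $T$. We also prove converse bounds for every stable working point. They show that both constructions scale optimally: the detunings or passive couplings must grow as $T$, the best logarithmic negativity at fixed weak optomechanical coupling falls as $T^{-3}$, and a fixed logarithmic negativity requires an optomechanical coupling of order $T^{3/2}$.

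## I. Introduction

Thermal noise is the main obstacle to entangling a massive object, so a basic figure of merit of an optomechanical scheme is the critical temperature $T_c$ at which its stationary entanglement disappears. In 2007, Vitali *et al.* predicted mirror–light entanglement above 20 K [1]. Genes *et al.* then added an atomic ensemble and found mirror–atom entanglement up to about 20 K [2]. In 2016, Bai *et al.* placed the atoms and the mirror in two coupled cavities and obtained 32 K [3]. The journal version of their work reports 170 K, using a published relation between mechanical damping and frequency [4]. More recently, Wu *et al.* found 71 K for mirror–light entanglement in an asymmetric cavity [5]. These values come from numerical solutions at selected working points and do not show what limits $T_c$.

More is known in other settings. Wipf *et al.* used a stable double optical spring [6] to predict room-temperature optomechanical entanglement with gram-scale mirrors [7]. Wang *et al.* obtained room-temperature entanglement of two optical modes [8], and Lin *et al.* studied high temperatures in the dynamically unstable regime [9]. Huang *et al.* showed how noise cancellation entangles cascaded spin and mechanical oscillators [10].

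Closest in spirit to our work, Miao *et al.* showed that an oscillator is entangled with the whole outgoing light field at any temperature [11]. Direkci *et al.* found that, with sensing noise, the corresponding transition is independent of the coupling strength [12]. Those results concern a continuum of field modes, whereas the ensemble is a single lossy mode that does not interact directly with the mirror. General separability conditions were given by Kafri and Taylor [13] and by Li *et al.* [14]. They rely on force noise acting on both parties, whereas here the cavities and atoms suffer only loss into vacuum.

Here we determine analytically how far the model of Ref. [3] can be pushed. We show that its $T_c$ is unbounded at fixed mirror parameters and decay rates, that the entanglement need not become small, and that the resources we use have the best possible scaling with temperature. To our knowledge, these results are new. We do not claim that the high-temperature working points are within experimental reach.

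Section II introduces the model. Section III derives an exact entanglement criterion and two upper bounds. Section IV constructs the working points and discusses their limitations, and Sec. V concludes.

## II. The model and equations of motion

Cavity 1 is driven by a laser and contains the ensemble, which is described by a bosonic mode $c$. It exchanges photons at rate $J$ with cavity 2, whose end mirror has frequency $\omega$ and damping rate $\gamma$. We write $\mathbf a=(a_2,a_1,c)^T$, with corresponding unit vectors $e_2,e_1,e_c$, and define

$$
H=\begin{pmatrix}\Delta_2'&J&0\\ J&\Delta_1&G_a\\ 0&G_a&\Delta_a\end{pmatrix},\qquad K=\mathrm{diag}(\kappa,\kappa,\gamma_a),\qquad M=K+iH. \tag{1}
$$

The $\Delta$'s are detunings from the laser, $G_a$ is the collective atom–cavity coupling, and $\kappa,\gamma_a$ are the cavity and atomic decay rates.

For a drive amplitude $\Omega_l$, the mean fields are $\mathbf a_s=\Omega_lM^{-1}e_1$. The single-photon coupling $G_0$ gives the effective coupling $G=\sqrt2G_0|a_{2s}|$, and the bare detuning of cavity 2 is $\Delta_2'+G^2/2\omega$. Thus, for $J\neq0$, $G$ and $H$ can be prescribed independently.

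We use the linearized Langevin equations of Ref. [3], with the mirror position divided by $\sqrt\omega$ and its momentum multiplied by $\sqrt\omega$. The fluctuations obey

$$
\begin{aligned}
\dot q&=p,\\
\dot p&=-\omega^2q-\gamma p+g(a_2+a_2^\dagger)+\xi,\\
\dot{\mathbf a}&=-M\mathbf a+igq\,e_2+\sqrt{2K}\,\mathbf a^{\rm in},
\end{aligned} \tag{2}
$$

where $[q,p]=i$ and $g^2=\omega G^2/2$. The inputs $\mathbf a^{\rm in}$ are in vacuum. The Brownian force has symmetrized correlation $d\,\delta(t-t')$, with

$$
d=\gamma\omega\coth\frac{\hbar\omega}{2k_BT},\qquad \frac{2\gamma k_BT}{\hbar}\le d\le\frac{2\gamma k_BT}{\hbar}+\gamma\omega. \tag{3}
$$

Here $T$ is the temperature of the mirror's bath.

Let $A$ and $D$ be the real $8\times8$ drift and diffusion matrices of Eq. (2). The system is *stable* if all eigenvalues of $A$ have negative real parts. Its stationary covariance matrix then solves $AV+VA^T=-D$. This solution is affine and increasing in $d$, so entanglement at one temperature implies entanglement at all lower ones. We denote the total damping by

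$$
\Gamma=-\mathrm{tr}A=\gamma+2\,\mathrm{tr}K .
$$

## III. Steady-state entanglement and its limits

### A. An exact criterion

For a complex linear combination $L=\alpha q+\beta p+u^T\mathbf a+v^T\mathbf a^\dagger$, define

$$
\mathcal V=\tfrac12\langle LL^\dagger+L^\dagger L\rangle,\qquad \mathcal N=|u|^2-|v|^2+2\,\mathrm{Im}(\beta^*\alpha),\qquad W=\mathcal V-\tfrac12\mathcal N .
$$

The number $\mathcal N$ is $[L,L^\dagger]$ with the sign of the mirror's contribution reversed. By Williamson's theorem, the smallest symplectic eigenvalue of the partially transposed covariance matrix and the logarithmic negativity are

$$
\nu_-=\inf_{\mathcal N>0}\frac{\mathcal V}{\mathcal N},\qquad E_N=\max\{0,-\ln2\nu_-\}. \tag{4}
$$

Throughout, $E_N$ refers to the mirror and the atoms, so $L$ in Eq. (4) involves only $q,p,c,c^\dagger$ [15]. If $W\ge0$ for every $L$ on all four modes, the mirror is separable from the other three together. This holds because a positive partial transpose implies separability for $1\times n$-mode Gaussian states [16].

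To evaluate $W$, take the coefficients of $L$ as initial values for the adjoint equations

$$
\begin{aligned}
\dot\alpha&=-\omega^2\beta+F,&\dot\beta&=\alpha-\gamma\beta,\\
\dot u&=-Mu+g\beta e_2,&\dot v&=-M^*v+g\beta e_2,
\end{aligned} \tag{5}
$$

where $F=ig\,e_2^T(u-v)$. In particular,

$$
\ddot\beta+\gamma\dot\beta+\omega^2\beta=F. \tag{6}
$$

These functions weight the noise that entered a time $t$ earlier. For a stable system, therefore,

$$
\mathcal V=\int_0^\infty\left(d|\beta|^2+u^\dagger Ku+v^\dagger Kv\right)dt. \tag{7}
$$

Equations (5) and (6) also give

$$
\frac{d}{dt}\left(|u|^2-|v|^2\right)=-2u^\dagger Ku+2v^\dagger Kv+2\,\mathrm{Im}(\beta^*F),
$$

$$
\mathrm{Im}(\beta^*F)=\Big(\frac d{dt}+\gamma\Big)\mathrm{Im}(\beta^*\dot\beta).
$$

Integrating these relations and using $\mathrm{Im}(\beta^*\alpha)=\mathrm{Im}(\beta^*\dot\beta)$, we obtain

$$
W=\int_0^\infty\left[d|\beta|^2+2v^\dagger Kv+\gamma\,\mathrm{Im}(\beta^*\dot\beta)\right]dt-2\,\mathrm{Im}(\beta^*\dot\beta)\big|_{t=0}. \tag{8}
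$$

The three integrands describe thermal noise, radiation-pressure noise and friction. The boundary term, which produces entanglement, grows with the frequency at which $\beta$ rotates. That frequency need not be close to $\omega$.

### B. A temperature ceiling valid for every drive

Let $\chi$ be the characteristic polynomial of a stable $A$. By the Cayley–Hamilton theorem, $\beta$ lies in the eight-dimensional space of solutions of $\chi(d/dt)f=0$. Give this space the $L^2(0,\infty)$ norm $\|\cdot\|$ and an orthonormal basis of real functions. Differentiation acts on it as a real matrix $B$ with characteristic polynomial $\chi$.

We use a rank-one structure familiar from Routh–Hurwitz theory. Write $f(0)=k^Tf$ with $k$ real. Integration by parts gives $B+B^T=-kk^T$, and taking the trace gives $|k|^2=2\Gamma$. Hence

$$
|f(0)|^2\le2\Gamma\|f\|^2,\qquad B=S-\Gamma nn^T, \tag{9}
$$

where $n=k/|k|$ and $S$ is real and antisymmetric. Since $Sn\perp n$,

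$$
\big|\mathrm{Im}(f^*\dot f)(0)\big|\le2\Gamma\,|n^Tf|\,|(Sn)^Tf|\le\Gamma|Sn|\,\|f\|^2 .
$$

Also $\big|\int\mathrm{Im}(f^*\dot f)\,dt\big|\le\|S\|\,\|f\|^2$. Equation (8) therefore implies

$$
W\ge\big(d-2\Gamma|Sn|-\gamma\|S\|\big)\|\beta\|^2. \tag{10}
$$

Expanding $\mathrm{tr}B^3=\mathrm{tr}A^3$ and $\mathrm{tr}B^2=\mathrm{tr}A^2$ yields

$$
3\Gamma|Sn|^2=\Gamma^3+\mathrm{tr}A^3,\qquad 2\|S\|^2\le-\mathrm{tr}S^2=\Gamma^2-\mathrm{tr}A^2 .
$$

These traces do not depend on $G$. In terms of the quadratures $X_2,Y_2$ of cavity 2, $G$ occurs only in the links $q\to Y_2$ and $X_2\to p$. A closed path that uses one link must use both, so it has at least four steps. Setting $G=0$ gives

$$
\begin{aligned}
\mathrm{tr}A^2&=\gamma^2-2\omega^2+2\,\mathrm{tr}K^2-2\,\mathrm{tr}H^2,\\
\mathrm{tr}A^3&=-\gamma^3+3\gamma\omega^2-2\,\mathrm{tr}K^3+6\,\mathrm{tr}(KH^2).
\end{aligned}
$$

Substitution in Eq. (10) proves our first result. *At every stable working point, the mirror is separable from the rest of the system whenever*

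$$
\boxed{\,d\ge d_*\equiv2\sqrt{\Gamma\left[\tfrac13\Gamma^3+\gamma\omega^2+2\,\mathrm{tr}(KH^2)\right]}+\gamma\sqrt{\tfrac12\Gamma^2+\omega^2+\mathrm{tr}H^2}\,.} \tag{11}
$$

### C. An entanglement bound valid for every tuning

Put $X=\|\beta\|$, $Y=\|\dot\beta\|$ and $C=4\Gamma+\gamma$. Applying Eq. (9) to both $\beta$ and $\dot\beta$ gives $|\beta(0)\dot\beta(0)|\le2\Gamma XY$. Thus

$$
-W\le CXY-dX^2 .
$$

Multiplying Eq. (6) by $\beta^*$ and integrating by parts gives

$$
Y^2\le2\Gamma XY+\omega^2X^2+X\|F\|,\qquad\text{so}\qquad Y\le(2\Gamma+\omega)X+\sqrt{X\|F\|}.
$$

Suppose that $d>d_0\equiv C(2\Gamma+\omega)$. Maximizing over $X$, we find

$$
-W\le CX^{3/2}\|F\|^{1/2}-(d-d_0)X^2\le\frac{27C^4\|F\|^2}{256(d-d_0)^3}.
$$

By Eq. (7), $\|F\|^2\le2g^2\mathcal V/\kappa=\omega G^2\mathcal V/\kappa$. Inserting $\mathcal N/2=\mathcal V-W$ into Eq. (4) proves our second result. *At every stable working point with $d>d_0$, whatever the detunings, $J$ and $G_a$,*

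$$
\boxed{\,E_N\le\ln\left[1+\frac{27\,C^4\,\omega G^2}{256\,\kappa\,(d-d_0)^3}\right].} \tag{12}
$$

Neither proof uses the number of passive modes, so adding further cavities or ensembles changes only $H$, $K$ and $\Gamma$ in these bounds.

## IV. Entanglement at high temperature and discussion

From now on we fix the mirror and the decay rates at the values of Ref. [3], listed in Table I. We use units with $\omega=1$. Then $d$ equals $T/T_0$ to within $10^{-5}$, where $T_0=\hbar\omega^2/2k_B\gamma\simeq24.0$ K.

**Table I.** Parameters of Ref. [3].

| Parameter | Value |
|---|---|
| Mechanical frequency $\omega$ | $2\pi\times10$ MHz |
| Mechanical damping $\gamma$ | $10^{-5}\,\omega$ |
| Decay rates $\kappa=\gamma_a$ | $0.5\,\omega$ |
| Mass, cavity length, wavelength | 5 ng, 1 mm, 810 nm |
| Laser power | 35 mW |
| Atomic coupling $G_a$ | $0.6\,\omega$ |

At the tuning of Ref. [3], all detunings have modulus 1 and $J=2$. Equation (11) gives $d_*<15.8$, so no laser power can produce entanglement there above 380 K. Higher temperatures require a different tuning.

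### A. Weak drive

Choose

$$
\Delta_1=\Delta_2'=\Delta_a=-s,\qquad R\equiv\sqrt{J^2+G_a^2}=10s,\qquad s\ge10,\qquad 0<G\le0.02, \tag{13}
$$

and put $\vartheta=JG_a/R^2>0$ and $\lambda=\kappa-is$. The eigenvalues of $H$ are $-s$, $9s$ and $-11s$, and

$$
e_2^Te^{-Mt}e_c=\vartheta\,e^{-\lambda t}(\cos Rt-1),\qquad e_2^Te^{-Mt}e_2=e^{-\lambda t}\phi(t),
$$

where $\phi=(G_a^2+J^2\cos Rt)/R^2$. Define $\psi(t)=e^{-\kappa t}\phi(t)\sin st$, so that $|\psi|\le e^{-t/2}$.

**Stability.** Eliminating the passive modes gives

$$
\det(z-A)=\det(z+M)\det(z+M^*)\,\big[z^2+\gamma z+1+G^2\hat\psi(z)\big].
$$

The Laplace transform is $\hat\psi(z)=-\sum_jr_j\epsilon_j/[(z+\kappa)^2+\epsilon_j^2]$. Here $\epsilon_j$ are the eigenvalues of $H$, and the weights $r_j\ge0$ sum to one.

Suppose that the bracket vanishes at $z=iw$ with $w$ real. Its real part gives $|1-w^2|\le2G^2<10^{-3}$. Its imaginary part is

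$$
w\Big[\gamma+G^2\sum_j\frac{r_j\epsilon_j}{|(\kappa+iw)^2+\epsilon_j^2|^2}\Big].
$$

The second term here has modulus at most $G^2/(0.98s^3)<\gamma$, which is a contradiction. No eigenvalue reaches the imaginary axis as $G$ increases from zero, so the system is stable.

**Choice of $L$.** Take $u(0)=\mu e_c$ and $v(0)=0$, so that $L$ involves only the mirror and the atoms. Let $P(x)=x^2-\gamma x+1$, and fix $\mu$ by $-ig\vartheta\mu=P(\lambda)$. Equation (6) becomes

$$
\ddot\beta+\gamma\dot\beta+\beta=P(\lambda)e^{-\lambda t}(1-\cos Rt)-G^2(\psi*\beta), \tag{14}
$$

where $*$ is convolution on $[0,t]$. The mirror coefficients of $L$ are free, so any solution of Eq. (14) is admissible.

With $\omega_1^2=1-\gamma^2/4$, the operator

$$
(\mathcal Tf)(t)=\int_0^\infty e^{\gamma t'/2}\,\frac{\sin\omega_1t'}{\omega_1}\,f(t+t')\,dt'
$$

is a right inverse of the left side of Eq. (14). We therefore solve

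$$
\beta=\beta_0-G^2\mathcal T(\psi*\beta),\qquad \beta_0=e^{-\lambda t}-\sum_\pm\frac{P(\lambda)}{2P(\lambda\pm iR)}\,e^{-(\lambda\pm iR)t}. \tag{15}
$$

Use the norm $\sup_te^{t/4}|f(t)|$. Convolution with $\psi$ has norm at most 4, and both $\mathcal T$ and $(d/dt)\mathcal T$ have norm at most 4.001. Equation (15) is thus a contraction with constant below 0.0065.

For real $|x|\ge10$ we have $0.98x^2\le|P(\kappa+ix)|\le x^2$. The last two terms of $\beta_0$ therefore have total amplitude below 0.0106, and their derivatives have total amplitude below $0.1031s$. The contraction changes $\beta_0$ and $\dot\beta_0$ by at most $0.0067e^{-t/4}$. Hence

$$
\beta=e^{-\lambda t}+r(t),\qquad |r|\le0.018\,e^{-t/4},\qquad|\dot r|\le0.105\,s\,e^{-t/4}.
$$

**Evaluation.** These estimates give

$$
\|\beta\|^2\le1.053,\qquad\|\dot\beta\|\le1.15s,\qquad 0.875s\le\mathrm{Im}(\beta^*\dot\beta)(0)\le1.2s .
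$$

From Eq. (5), $\|v\|\le g\|\beta\|/\kappa$, so the radiation-pressure term in Eq. (8) is below $10^{-3}$. Consequently

$$
W\le1.053\,d-1.749\,s,\qquad 0<\mathcal N\le|\mu|^2+2.4s\le\frac{2.002\,s^4}{\vartheta^2G^2}.
$$

Equation (4) implies $E_N\ge-2W/\mathcal N$, which proves our third result. *Every working point (13) is stable and satisfies*

$$
\boxed{\,E_N\ge\vartheta^2G^2\,\frac{1.66\,s-d}{s^4},\qquad\text{hence}\qquad T_c>39\ \mathrm K\times s .} \tag{16}
$$

This result has three consequences.

First, every entry of Table I can be retained. These entries give $\sqrt2G_0\Omega_l<1.45$, and $|a_{2s}|=\Omega_lJ/|\lambda^2+R^2|$. Thus $G<0.15/s$, as Eq. (13) requires. Changing only $J$ and the detunings gives $T_c>390$ K for $s=10$ and $T_c>1170$ K for $s=30$, with no limit as $s$ grows.

Second, the decay law (12) has the right exponents. Fix $G\le0.02$, and take $J=G_a$ and $s=0.8d$ in Eq. (16). Together with Eq. (12), this gives

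$$
\frac{0.2\,G^2}{d^3}\le\sup_{H}E_N\le\frac{4400\,G^2}{(d-85)^3}\qquad(d>85), \tag{17}
$$

where the supremum is over stable tunings. The lower bound already holds for $d\ge12.5$. We have not determined the optimal constant.

Third, the leading constant of the ceiling (11) is essentially exact for the entanglement of the mirror with the other three modes. Keep the equal detunings $-s$, fix any nonzero $J$ and $G_a$, and allow a general $u(0)$. We can then take $\beta_0=e^{ist}f$, with any $f$ in the span of $e^{-\kappa t}$ and $e^{-(\kappa\pm iR)t}$. The argument leading to Eq. (9), applied to this space, supplies a real $f$ with $f(0)^2=6\kappa\|f\|^2$.

As $G\to0$, the system is stable and the same contraction gives

$$
W\to\big[d-(12\kappa-\gamma)s\big]\|f\|^2 .
$$

On the other hand, $d_*/s\to12\kappa+O(\gamma)$ as $s\to\infty$. The two thresholds agree up to a relative correction of order $\gamma/\kappa$.

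### B. Strong drive

Equation (12) shows that a fixed amount of entanglement requires $G^2$ to grow at least as $d^3$. We now attain this scaling. The two cavity supermodes form a double optical spring, in the spirit of Refs. [6,7], and the atoms are tuned to the Stokes sideband, as in Ref. [2], of one of the resulting normal modes.

**Working point.** Fix constants $h_1,h_2>0$ and $\delta_1>0>\delta_2$, and let $h^2=h_1^2+h_2^2$. Set

$$
\begin{gathered}
\Delta_2'=s\,\frac{h_1^2\delta_1+h_2^2\delta_2}{h^2},\qquad \Delta_1=s\,\frac{h_2^2\delta_1+h_1^2\delta_2}{h^2},\qquad\Delta_a=-s,\\
J=s\,\frac{h_1h_2(\delta_1-\delta_2)}{h^2},\qquad G^2=2h^2s^3,
\end{gathered} \tag{18}
$$

with $G_a$ independent of $s$. The supermodes $\tilde a_1=(h_1a_2+h_2a_1)/h$ and $\tilde a_2=(h_2a_2-h_1a_1)/h$ have detunings $s\delta_j$.

Replace $q$ and $p$ by the canonical pair $\sqrt s\,q$ and $p/\sqrt s$, keeping the same names. The Brownian noise strength becomes $\tau=d/s$, and the drift becomes $sA_0+A_1+O(1/s)$. Here $A_1$ contains the damping and $G_a$, while $A_0$ generates

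$$
\dot q=p,\qquad\dot p=\sum_jh_j(\tilde a_j+\tilde a_j^\dagger),\qquad\dot{\tilde a}_j=-i\delta_j\tilde a_j+ih_jq,\qquad\dot c=ic. \tag{19}
$$

The squared frequencies of the mirror–cavity part are the zeros of

$$
\Phi(x)=x+\sum_j\frac{2h_j^2\delta_j}{\delta_j^2-x}.
$$

For small $\eta>0$ and large $\zeta$, choose

$$
\delta_1^2=1+\tfrac35\eta,\quad\delta_2=-\zeta,\qquad f_1^2=1,\quad f_2^2=1+\eta,\quad f_3^2=\zeta^2-1-\tfrac25\eta,
$$

with $f_k>0$. Define the $h_j$ by

$$
\Phi(x)=\frac{\prod_k(x-f_k^2)}{\prod_j(x-\delta_j^2)}. \tag{20}
$$

The polynomial part of the right side is $x$, because $\sum f_k^2=\sum\delta_j^2$. The ordering $f_1<\delta_1<f_2<f_3<\zeta$ makes both $h_j^2$ positive. Thus Eq. (20) is a valid choice.

**Normal modes.** Direct differentiation shows that

$$
Z_k=f_kq+ip+\sum_jh_j\left(\frac{\tilde a_j}{\delta_j-f_k}-\frac{\tilde a_j^\dagger}{\delta_j+f_k}\right)
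$$

satisfies $\dot Z_k=-if_kZ_k$ under Eq. (19). Its commutator is $[Z_k,Z_k^\dagger]=2f_k/m_k$, where $m_k=1/\Phi'(f_k^2)$. Taking commutators with $Z_k$ and $Z_k^\dagger$ gives the expansions

$$
\begin{aligned}
q+ip&=\sum_k\frac{m_k}{2f_k}\left[(1+f_k)Z_k+(1-f_k)Z_k^\dagger\right],\\
\tilde a_j&=h_j\sum_k\frac{m_k}{2f_k}\left[\frac{Z_k}{\delta_j-f_k}+\frac{Z_k^\dagger}{\delta_j+f_k}\right].
\end{aligned} \tag{21}
$$

The diagonal part of the damping gives $Z_k$ the decay rate $\kappa\varepsilon_k$. Its symmetrized noise strength is $\kappa(2\tau+N_k)$. Using $2\kappa=1$, these quantities are

$$
\varepsilon_k=1-m_k+\gamma m_k,\qquad N_k=\sum_j\frac{2h_j^2(\delta_j^2+f_k^2)}{(\delta_j^2-f_k^2)^2}.
$$

Put $b=\sqrt{m_1/2}\,Z_1$. Up to conjugation, the only degeneracy of $A_0$ is between $b^\dagger$ and $c$. By Eq. (21), they are coupled at the rate

$$
\kappa\theta=G_a\sqrt{\frac{m_1}2}\;\frac{h_1h_2}{h}\left(\frac1{\delta_1+1}-\frac1{\delta_2+1}\right).
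$$

The factor multiplying $G_a$ is positive, so we can choose $G_a$ to make $\theta^2=0.39$. With $\tilde c=ic$, this block of $A_1$ is

$$
\dot b^\dagger=-\kappa\varepsilon_1b^\dagger+\kappa\theta\tilde c,\qquad\dot{\tilde c}=-\kappa\tilde c+\kappa\theta b^\dagger. \tag{22}
$$

**The limit $s\to\infty$.** Keep $\eta$ and $\zeta$ fixed. Since $A_0$ is diagonalizable, a similarity transformation $1+O(1/s)$ block-diagonalizes the full drift [17]. Each distinct eigenvalue $iw$ of $A_0$ contributes a block $isw+A_1^{(w)}+O(1/s)$, where $A_1^{(w)}$ is the corresponding diagonal block of $A_1$. The system is therefore stable for large $s$, provided that

$$
\varepsilon_1>\theta^2,\qquad\varepsilon_2>0,\qquad\varepsilon_3>0. \tag{23}
$$

In the Lyapunov equation, the operator acting on the $(w,w')$ block of the covariance matrix is $is(w-w')+O(1)$. Blocks with $w\ne w'$ vanish as $1/s$, and diagonal blocks converge to the solutions determined by $A_1^{(w)}$.

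For the block (22), let $V_b$ and $V_c$ be the symmetrized variances and $V_{bc}=\langle b\tilde c\rangle$. With $\sigma=m_1(2\tau+N_1)/4$, the stationary equations are

$$
\varepsilon_1V_b=\sigma+\theta V_{bc},\qquad V_c=\tfrac12+\theta V_{bc},\qquad(1+\varepsilon_1)V_{bc}=\theta(V_b+V_c).
$$

They imply

$$
V_c-2\theta V_{bc}+\theta^2V_b=\frac12+\theta^2\,\frac{\sigma-1/2}{1+\varepsilon_1}.
$$

Now take $L=\tilde c-\theta(q-ip)/\sqrt{2m_1}$, for which $\mathcal N=1+\theta^2/m_1$. By Eq. (21), $L$ equals $\tilde c-\theta b^\dagger$ plus contributions from modes 2 and 3. Therefore

$$
\lim_{s\to\infty}2\mathcal V=1+\theta^2\left[\frac{2\sigma-1}{1+\varepsilon_1}+\sum_{k=2,3}\frac{m_k^2(1+f_k^2)(2\tau+N_k)}{4m_1f_k^2\varepsilon_k}\right]. \tag{24}
$$

**Choice of constants.** As $\eta\to0$ and $\zeta\to\infty$, Eq. (20) gives $2h_1^2\sim6\eta^2/25$ and $2h_2^2\sim\zeta$, together with

$$
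m_1\to\tfrac35,\quad m_2\to\tfrac25,\quad m_3\sim-\zeta^{-2},\qquad N_1\to\tfrac43,\quad N_2\to3,\quad N_3\sim2\zeta^3 .
$$

Conditions (23) then hold, and the $k=3$ term in Eq. (24) is $O(1/\zeta)$. The ratio $2\mathcal V/\mathcal N$ tends to

$$
\frac{1+0.39\left(\frac5{21}+\frac{55}{63}\tau\right)}{1.65}<0.6624+0.2064\,\tau,
$$

apart from changes below $10^{-4}$ in the two coefficients, caused by $\gamma$ in $\varepsilon_k$.

Fix $\eta$ and $\zeta$ so that the coefficients are below 0.663 and 0.207. At every $s$, $\mathcal V$ is affine in $\tau$, and its two coefficients converge separately. This proves our fourth result. *There are constants $h_j$, $\delta_j$, $G_a$ and $s_0$ such that, for all $s\ge s_0$, the working point (18) is stable and, at every temperature,*

$$
\boxed{\,E_N\ge-\ln\left(0.665+0.21\,\frac ds\right).} \tag{25}
$$

In particular, $s=\max\{s_0,50d\}$ gives $E_N>0.4$ at any prescribed temperature. At high temperature the detunings and $J$ grow at most linearly in $T$, and $G\propto T^{3/2}$. By Eqs. (11) and (12), neither exponent can be lowered. The proof does not give a numerical value for $s_0$.

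### C. Validity and experimental issues

White Brownian noise is an approximation, so the small entanglement in Eq. (16) might be suspected to be an artifact. The full Ohmic noise has symmetrized spectrum $\gamma w\coth(\hbar w/2k_BT)\le d+\gamma|w|$, which we cut off at $|w|=\Lambda>s$. Let $\mathcal F$ denote the Fourier transform on $t\ge0$. Split the frequency integral for $\mathcal V$ at $|w|=s$, and use $|w\,\mathcal F\beta|\le|\beta(0)|+|\mathcal F\dot\beta|$ above that point. The variance then increases by at most

$$
\gamma\left[s\|\beta\|^2+\frac2s\|\dot\beta\|^2+\frac2\pi|\beta(0)|^2\ln\frac\Lambda s\right]\le\gamma\left(4s+\ln\frac\Lambda s\right).
$$

This is at most $10^{-4}s$ for $\Lambda\le e^{60}s$, so the bound $T_c>39\ \mathrm K\times s$ is unaffected. At the 35 mW point with $s=10$, we also have $|a_{2s}|\approx480$ and $|c_s|^2<10$. These values are consistent with linearization and with low excitation of an ensemble of $10^7$ atoms.

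The practical limitations are nevertheless severe. At that point, Eq. (16) guarantees only $E_N\gtrsim3\times10^{-12}$ at 300 K, far below any measurable level. The substantial entanglement of Eq. (25) requires $G\gg\omega$, far beyond what 35 mW supplies to this mirror. Equation (12) shows that, at sufficiently high temperature, this trade-off cannot be avoided by any tuning.

Like Ref. [3], we assume vacuum inputs for the light and the atoms, and we omit laser noise, absorption heating and additional modes. Stability means linear stability of the chosen mean-field solution. Our statements about arbitrarily high temperatures are statements about this model.

## V. Conclusions

The critical temperatures reported for mirror–atom entanglement in coupled cavities reflect the working points chosen. With the mirror and the decay rates fixed, $T_c$ grows linearly and without bound with the detuning, even at fixed laser power. With a strong drive, $E_N>0.4$ is attainable at every temperature.

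Two converse bounds show that these constructions have optimal scaling. At fixed tuning, no drive overcomes the ceiling (11). At fixed optomechanical coupling, no tuning overcomes the $T^{-3}$ decay (12). The optimal constant in that decay law, and the largest logarithmic negativity attainable at all temperatures, remain open.
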